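# UNil of the integral group ring of an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a ring with involution $R$, write $\mathrm{UNil}_n(R)=\mathrm{UNil}^{\langle-\infty\rangle}_n(R;R,R)$, with $n\in\mathbb Z/4$, and write $L_n=L_n^{\langle-\infty\rangle}$ for quadratic $L$-theory. Connolly and Ranicki [CR] proved that
$$\mathrm{UNil}_n(R)\cong NL_n(R):=\ker\big(L_n(R[x])\to L_n(R)\big).$$
This is a module over the Verschiebung algebra $\mathcal V=\mathbb Z[V_2,V_3,V_5,\dots]$, where $V_m$ is induced by $x\mapsto x^m$. Group rings carry the involution $g\mapsto g^{-1}$, and $\mathbb Z_2$ denotes the 2-adic integers. Put
$$A_f=\mathcal V/(2,V_2^f-1),\qquad Z=\bigoplus_{\mathbb N}\mathcal V/(2,V_2),\qquad P=\mathcal V/(4,2V_2-2)\oplus Z .$$

### Previous results

- For $n=0,1,2,3$ one has $\mathrm{UNil}_n(\mathbb Z)=0,\,0,\,A_1,\,P$. This is due to Cappell, Connolly–Koźniewski, Connolly–Ranicki, Connolly–Davis and Banagl–Ranicki [Ca, CK, CR, CD, BR].
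- If $G$ has a normal abelian Sylow 2-subgroup $S$, Khan [Kh1] showed that $\mathrm{UNil}_n(\mathbb ZG)=\mathrm{UNil}_n(\mathbb ZS)_{G/S}$. He also obtained partial information for some 2-groups.
- If $S$ is normal and of exponent two, Khan [Kh2] showed that $\mathrm{UNil}_n(\mathbb ZG)=0,\,0,\,A_1$ for $n=0,1,2$. He also proved $\mathrm{UNil}_3(\mathbb ZC_2)\cong A_1\oplus P^2$.

I know of no later extension. This paper treats **every finite group, in all four degrees**.

### Statement of results

Let $G$ be a finite group, and let $\mathcal R$ be the set of conjugacy classes of elements of odd order that are conjugate to their inverses. Let $V_2$ act on $\mathcal R$ as the inverse of squaring. For a stable subset $X\subset \mathcal R$ put $A[X]=\mathcal V\otimes_{\mathbb Z[V_2]}\mathbb F_2[X]$. This module has one summand $A_f$ for each orbit of size $f$.

A *pair* $(E,D)$ is a finite 2-group $E$ with a subgroup $D$ of index two. Its *quotients* are the pairs $(E/N,D/N)$ with $N\le D$ normal in $E$. Call a pair *obstructing* if $E$ is cyclic, generalized quaternion or semidihedral, and $E\setminus D$ contains no involution.

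The pair of a class $g\ne1$ in $\mathcal R$ consists of a Sylow 2-subgroup $E$ of $\{y\in G: ygy^{-1}=g^{\pm1}\}$ and $D=E\cap C_G(g)$. Let $\mathcal R'\subset\mathcal R$ consist of $1$ and the classes whose pair has no obstructing quotient. It contains every class in $\mathcal R$ that is inverted by an involution.

Let $\mathbb Z_2\langle x\rangle$ be the 2-adic completion of $\mathbb Z[x]$. For a $\mathbb Z_2$-algebra $B$ with involution put $B\langle x\rangle=B\otimes_{\mathbb Z_2}\mathbb Z_2\langle x\rangle$ and
$$T_n(B)=\ker\big(L_n(B\langle x\rangle)\to L_n(B)\big).$$

An involution-stable simple factor $B$ of $\mathbb Q_2G$ is *orthogonal*, *symplectic* or *unitary* according as its characters have Frobenius–Schur indicator $1$, $-1$ or $0$. Let $K_B$ be the field of central elements fixed by the involution, and $f_B$ its residue degree. Let $\mathcal B$ be the set of orthogonal factors that are split, that is, are matrix algebras over $K_B$. The modules $T_n(B)$ and $P_K$ below are computed in Theorem B.

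**Theorem A.** *Let $G$ be any finite group, and let $B$ run over the involution-stable simple factors of $\mathbb Q_2G$. The following hold as $\mathcal V$-modules.*

**(0)** $\mathrm{UNil}_0(\mathbb ZG)=0$.

**(1)** *There is an exact sequence, whose first map is given by the forms (4.1),*
$$0\to A[\mathcal R\setminus\mathcal R']\to\bigoplus_B T_2(B)\to \mathrm{UNil}_1(\mathbb ZG)\to0 .$$
*The group $\mathrm{UNil}_1(\mathbb ZG)$ vanishes if and only if both of the following hold:*

- *no irreducible character has indicator $-1$;*
- *no non-real irreducible character is sent to its complex conjugate by a field automorphism fixing all roots of unity of odd order.*

**(2)** $\mathrm{UNil}_2(\mathbb ZG)\cong A[\mathcal R']$.

**(3)** *There is a finite $\mathbb F_2[V_2]$-module $M_G$, unique by Krull–Schmidt, with $M_G\oplus\mathbb F_2[\mathcal R]\cong\bigoplus_{B\in\mathcal B}\mathbb F_2[V_2]/(V_2^{f_B}-1)$. One has*
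$$\mathrm{UNil}_3(\mathbb ZG)\cong(\mathcal V\otimes_{\mathbb Z[V_2]}M_G)\ \oplus\bigoplus_{B\in\mathcal B}P_{K_B}\ \oplus\bigoplus_{B\notin\mathcal B}T_0(B).$$

A ramified quadratic extension $K'/K$ of 2-adic fields has *break* $\tau\ge1$ if its discriminant is $\mathfrak m_K^{\tau+1}$. Put
$$J_\tau=\bigoplus_{0<j<\tau,\ j\text{ odd}}\mathcal V\big/\big(2,\,V_2^{\lceil\log_2(\tau/j)\rceil}\big).$$

**Theorem B.** *Let $B$ be a finite-dimensional simple $\mathbb Q_2$-algebra with involution. Let $K=K_B$ have ramification index $e$ and residue degree $f$, and let $n\in\{0,2\}$.*

**(a)** *Let $B$ be unitary with centre $K'$. If $K'/K$ is unramified then $T_n(B)=0$. If it has break $\tau$ then $T_n(B)\cong A_f\oplus J_\tau^{\,f}$.*

**(b)** *If $n=0$ and $B$ is symplectic, or $n=2$ and $B$ is orthogonal, then $T_n(B)=0$.*

**(c)** *In the remaining cases $T_n(B)$ is $A_f\oplus P_K$ if $B$ is split, and the amalgamated sum $A_{2f}\oplus_{A_f}P_K$ if it is not. Here*
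$$P_K=\Big(\bigoplus_{i=1}^{ef}\mathcal V v_i\oplus \mathrm{Br}_K\Big)\Big/\big(2v_i-\{u_i,-1\}\big),\qquad \mathrm{Br}_K\cong A_f\oplus J_{2e}^{\,f}\oplus Z,$$
*with $u_i$ and $\mathrm{Br}_K$ as in §3. If $K(\sqrt{-1})/K$ is ramified with break $1$, then*
$$P_K\cong\mathcal V/(4,2V_2^f-2)\oplus(\mathcal V/2)^{ef-1}\oplus J_{2e}^{\,f}\oplus Z.\tag{1.1}$$

For general $K$ the module $P_K$ is thus given by a presentation, and when $\mathcal R'\neq\mathcal R$ the module $\mathrm{UNil}_1$ is given as the cokernel of an explicit injection.

Formula (1.1) applies whenever $K$ is unramified over $\mathbb Q_2(\zeta+\zeta^{-1})$, with $\zeta$ of order $2^r\ge4$, because the different $(\zeta-\zeta^{-1})$ has valuation 2. So the theorems give closed formulas for **all 2-groups**.

They also give closed formulas for **all groups with elementary abelian Sylow 2-subgroups, normal or not**. For these groups all character fields are unramified at 2, and all Schur indices are odd [Is, Theorem 10.9]. Hence $\mathrm{UNil}_1=0$ and $\mathcal R'=\mathcal R$.

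In the examples below, $c$ is the number of partitions of $m$, and $r$ is the number of partitions of $m$ into odd parts. The first row is Khan's result.

| $G$ | $\mathrm{UNil}_1$ | $\mathrm{UNil}_2$ | $\mathrm{UNil}_3$ |
|---|---|---|---|
| $C_2$ | $0$ | $A_1$ | $A_1\oplus P^2$ |
| $C_4$ | $A_1$ | $A_1$ | $A_1^2\oplus P^2$ |
| $Q_8$ | $A_2\oplus_{A_1}P$ | $A_1$ | $A_1^3\oplus P^4$ |
| $C_3\rtimes C_4$ | $A_1\oplus P$ | $A_1$ | $A_1^2\oplus P^3$ |
| $\mathrm{Alt}(5)$ | $0$ | $A_1^2\oplus A_2$ | $A_1\oplus P^3\oplus P_{\mathbb Q_2(\sqrt5)}$ |
| $\mathrm{Sym}(m)$ | $0$ | $A_1^r$ | $A_1^{c-r}\oplus P^c$ |

**Method and credit.** We apply Wall's arithmetic method [Wa2] (see also [HM]) to $\mathbb ZG[x]$. We complete the whole polynomial ring at 2, whereas [Kh1] completes the coefficients. Arf invariants with values in conjugacy classes go back to Clauwens. The pairs $(E,D)$ are the extended defect groups used by Gow and Murray. The reduction in §6 follows Roquette's argument, in the spirit of [HTW].

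## 2. A four-term exact sequence

We use Morita invariance, and the fact that $L_n$ is projective $L$-theory $L_n^p$ when the negative $K$-groups vanish. Two factors of a ring that are interchanged by the involution contribute nothing. We also use the following standard results.

- **(L1)** Let $R\to R'$ be a map of rings with involution. Let $\Sigma\subset R$ be a multiplicative set of involution-fixed elements that are central non-zero-divisors in both rings, with $R/s\cong R'/s$ for all $s\in\Sigma$. Then the square $R,R',\Sigma^{-1}R,\Sigma^{-1}R'$ has a natural Mayer–Vietoris sequence in $L_*$. See [Ra1, Proposition 6.3.1], and [Kh1, §2] for the passage to the decoration $\langle-\infty\rangle$.
- **(L2)** If $\frac12\in R$, then $NL_*(R)=0$ (Karoubi; see [Kh1, §2]).
- **(L3)** If $R$ is complete with respect to an involution-stable ideal $I$, then $L^p_*(R)\cong L^p_*(R/I)$ [Wa1].
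- **(L4)** The odd projective $L$-groups of a semisimple ring vanish [Ra2].

For a finite field $k$ of order $2^f$ put $A(k)=xk[x]/\{p^2+p: p\in xk[x]\}$. Every class has a unique representative involving only odd powers of $x$. The operator $V_2$ acts on its coefficients by inverse Frobenius, so $A(k)\cong A_f$ by the normal basis theorem. Let $q_p$ denote the quadratic form with matrix $\begin{pmatrix}p&1\\0&1\end{pmatrix}$.

**Lemma 2.1** (cf. [CK, CD]). *If the involution on $k$ is nontrivial, then $NL_*(k)=0$. If it is trivial, then $NL_{\rm odd}(k)=0$, and the Arf invariant is an isomorphism $NL_{\rm even}(k)\to A(k)$ with inverse $p\mapsto q_p$.*

*Proof.* In the first case some $a\in k$ has $a+\bar a=1$, so quadratic and symmetric $L$-theory agree. The symmetric $NL$-groups of a field vanish [CR].

Now let the involution be trivial. A nonsingular form over $k[x]$ is hyperbolic if it is so over $k(x)$. Over that global field, Witt classes are detected by the Arf and Clifford invariants. The latter lies in $\mathrm{Br}(k[x])=0$. This proves the even case.

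For the odd case, take a unimodular isotropic vector in the hyperbolic form on $k[x]^r$. The group $GL_r$ moves it to $(a_1,0,\dots;b_1,b_2,0,\dots)$, with $a_1b_1=0$. Interchanges within hyperbolic pairs move it into the standard lagrangian, and $GL_r$ then moves it to the first basis vector. By induction, the isometry group is generated by these interchanges and the stabilizer of the standard lagrangian. So the odd groups vanish. ∎

**Lemma 2.2.** *Let $\Lambda$ be a $\mathbb Z_2$-order with involution in a semisimple $\mathbb Q_2$-algebra. Then $T_n(\Lambda)\cong NL_n(\Lambda/\mathrm{rad}\,\Lambda)$. In particular $T_{\rm odd}(\Lambda)=0$.*

*Proof.* By (L3) and Lemma 2.1, it suffices to show that $\Lambda\langle x\rangle$ has no negative $K$-groups. Choose a maximal order $\Lambda'\supset\Lambda$ and an ideal $I=2^r\Lambda'\subset\Lambda$.

The ring $\Lambda'\langle x\rangle$ is regular noetherian. The rings $(\Lambda/I)[x]$ and $(\Lambda'/I)[x]$ are regular modulo nilpotent ideals. So these three rings have no negative $K$-groups. Also $K_0(\Lambda'\langle x\rangle)\to K_0((\Lambda'/I)[x])$ is onto, by completeness. The Milnor–Bass sequence finishes the proof. The same argument applies to $\Lambda$ itself. ∎

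Let $F$ be the fraction field of $\mathbb Q_2\langle x\rangle$.

**Lemma 2.3.** *Let $B$ be a finite-dimensional semisimple $\mathbb Q_2$-algebra with involution. Then $T_{\rm odd}(B)=0$. For even $n$, the group $T_n(B)$ is a direct summand of $L_n(B\otimes F)$, compatibly with extension of scalars and transfer in $B$.*

*Proof.* Let $\Sigma$ be the set of monic polynomials in $\mathbb Z_2[x]$. Weierstrass division gives $B[x]/s\cong B\langle x\rangle/s$ for $s\in\Sigma$. Weierstrass preparation gives $\Sigma^{-1}B\langle x\rangle=B\otimes F$, which is semisimple.

By (L2), $L_n(B[x])=L_n(B)$, and this group injects into $L_n(B\langle x\rangle)$ with complement $T_n(B)$. So (L1) yields a natural isomorphism
$$L_n(\Sigma^{-1}B[x])\oplus T_n(B)\cong L_n(B\otimes F).$$
Now apply (L4). ∎

**Proposition 2.4.** *For even $n$ there is an exact sequence of $\mathcal V$-modules*
$$0\to \mathrm{UNil}_n(\mathbb ZG)\to T_n(\mathbb Z_2G)\xrightarrow{\ \lambda\ }T_n(\mathbb Q_2G)\to\mathrm{UNil}_{n-1}(\mathbb ZG)\to0 .$$

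*Proof.* Apply (L1) to $\mathbb ZG[x]\to\mathbb Z_2G\langle x\rangle$, with $\Sigma$ the powers of 2. The maps $x\mapsto x^m$ act on this square. Split off the sequence at $x=0$. The term $NL_*(\mathbb Z[\frac12]G)$ vanishes by (L2), and the odd $T$-groups vanish by Lemmas 2.2 and 2.3. ∎

## 3. Proof of Theorem B

Let $K/\mathbb Q_2$ be finite, with ring of integers $\mathcal O$, uniformizer $\pi$, residue field $k$, and invariants $e,f$. The ring $K\langle x\rangle$ is a principal ideal domain. Its unit group is $K^\times\times U_K$, where $U_K=1+\pi x\mathcal O\langle x\rangle$. The subgroups $U_K^{(i)}=1+\pi^ix\mathcal O\langle x\rangle$ have successive quotients $\mathrm{gr}^i\cong xk[x]$. We write $U_K/2$ for the quotient by squares, and use the same letter for a polynomial over $k$ and a lift to $\mathcal O$.

### Units

**Lemma 3.1.**

1. *One has $U_K/2\cong A(k)\oplus(\mathcal V/2)^{ef}$, where $A(k)$ is embedded by $p\mapsto1-4p$.*
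2. *Let $K'/K$ be quadratic. If it is unramified then $U_K=NU_{K'}$. If it has break $\tau$ then $U_K^{(\tau+1)}\subset NU_{K'}$ and $U_K/NU_{K'}\cong A_f\oplus J_\tau^f$.*

*Proof.* We first find the graded pieces. Squaring maps $U_K^{(e+1)}$ onto $U_K^{(2e+1)}$. For $i\le e$ it induces injections $\mathrm{gr}^i\to\mathrm{gr}^{2i}$. These are $p\mapsto p^2$ for $i<e$ and, after rescaling, $p\mapsto p^2+p$ for $i=e$. So $U_K/2$ has graded pieces $xk[x]$ at odd levels below $2e$, $xk[x]/x^2k[x^2]$ at even levels below $2e$, and $A(k)$ at level $2e$.

For norms use
$$N(1+bp)=1+\mathrm{Tr}(b)p+N(b)p^2\qquad(b\in\mathfrak m_{K'},\ p\in x\mathcal O[x]).$$
In the unramified case the trace gives surjectivity on every graded piece. In the ramified case [Se1, V §3] gives
$$\mathrm{Tr}(\mathfrak m_{K'}^i)=\mathfrak m_K^{\lceil(i+\tau)/2\rceil}.\tag{3.1}$$
Hence $NU_{K'}^{(\tau+1)}=U_K^{(\tau+1)}$. After rescaling, the norm induces $p\mapsto p^2$ at levels below $\tau$, and $p\mapsto p^2+p$ at level $\tau$. So $U_K/NU_{K'}$ has graded pieces $xk[x]/x^2k[x^2]$ below level $\tau$, and $A(k)$ at level $\tau$.

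Next we reduce to modules over $\mathbb F_2[V_2]$. Every $u\in U_K$ is uniquely a product $\prod_j\mathrm{AH}(a_jx^j)$, where $\mathrm{AH}$ is the Artin–Hasse exponential, $a_j\in\mathfrak m_K$ and $a_j\to0$. For odd $m$, the *$m$-part* of $u$ is the product over $j\in\{m,2m,4m,\dots\}$. On formal logarithms, taking the $m$-part just selects these exponents. It is therefore a homomorphism commuting with norms, and it preserves the filtration.

Both of our quotients are quotients by open subgroups. Each is thus the direct sum of its $m$-parts, and equals $\mathcal V\otimes_{\mathbb Z[V_2]}M$, where $M$ is its 1-part.

(1) The graded pieces show that $M$ is a finitely generated $\mathbb F_2[V_2]$-module of rank $ef$. The operator $V_2$ is injective on $M$. Indeed, if $u(x^2)=v(x)^2$ with $v(0)=1$, then $v(-x)=v(x)$, so $u$ is a square. Hence $V_2$ is bijective on the torsion submodule, which must then be the piece at level $2e$. It has a free complement.

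(2) Here $M$ is finite. The operator $V_2$ is bijective on the piece at level $\tau$ and nilpotent on the quotient $M'$ by that piece. So $M$ is the direct sum of the two. Let $M'_j\subset M'$ be the image of $U_K^{(\tau-j)}$. It has dimension $jf$ over $\mathbb F_2$, and is generated by the 1-parts of the elements $1+N(b)x$ with $b\in\mathfrak m_{K'}^{\tau-j}$. Modulo norms,
$$V_2(1+N(b)x)\equiv\frac{N(1+bx)}{1+N(b)x^2}=1+\frac{\mathrm{Tr}(b)x}{1+N(b)x^2}.$$
So (3.1) gives $V_2M'_j=M'_{\lfloor j/2\rfloor}$. Thus $\dim V_2^rM'=f\lfloor(\tau-1)/2^r\rfloor$. The number of Jordan blocks of size greater than $r$ is therefore $f\cdot\#\{j>0\text{ odd}:2^rj<\tau\}$, as required. ∎

Fix $u_1,\dots,u_{ef}\in U_K$ representing a basis of the free complement in the proof of (1).

### The Brauer group

Let $\mathrm{Br}_K$ be the kernel of evaluation at $x=0$ on $\mathrm{Br}(K\langle x\rangle)[2]=H^2(K\langle x\rangle,\mathbb Z/2)$. Write $\{a,b\}$ for the class of a quaternion algebra. For a quadratic extension $K'=K(\sqrt a)$, Galois cohomology and $\mathrm{Pic}\,K'\langle x\rangle=0$ give
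$$U_K/NU_{K'}\xrightarrow{\ \cong\ }\ker(\mathrm{Br}_K\to\mathrm{Br}_{K'}),\qquad u\mapsto\{u,a\}.\tag{3.2}$$

**Lemma 3.2.** *For $r\ge3$ one has $H^r(K\langle x\rangle,\mathbb Z/2)=0$. Moreover $\mathrm{Br}_K\cong A(k)\oplus J_{2e}^f\oplus Z$, where $A(k)$ is embedded by $p\mapsto\{1-4p,\pi\}$.*

*Proof.* Let $i$ and $j$ be the inclusions of the special and generic fibres of $\mathbb A^1_{\mathcal O}$, and put $\mathcal M^q=i^*R^qj_*\mathbb Z/2$. Affine base change [Ga] and the comparison of henselization with completion [Fu, Corollary 6.6.4] give a spectral sequence
$$H^s(\mathbb A^1_k,\mathcal M^q)\Rightarrow H^{s+q}(K\langle x\rangle,\mathbb Z/2).$$
Only $s\le1$ occurs, since $\mathbb A^1_k$ is affine of characteristic 2.

By Bloch–Kato [BK, Corollary 1.4.1], $\mathcal M^q$ has a finite filtration with the following graded pieces:

- $\Omega^q_{\log}\oplus\Omega^{q-1}_{\log}$ at level $0$;
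- $\Omega^{q-1}$ at odd levels $0<m<2e$;
- $\Omega^{q-1}/\ker d\ \oplus\ \Omega^{q-2}/\ker d$ at even levels $0<m<2e$.

For $q=2$, the symbol $\{1+\pi^mp,y\}$ corresponds to $p\,dy/y$ at level $m$. For even $m$, the symbol $\{1+\pi^mp,\pi\}$ corresponds to $p$ in the second summand. At level $0$ the second summand likewise comes from multiplication by $\pi$.

Since $\Omega^2=0$, we get $\mathcal M^q=0$ for $q\ge3$. The sheaf $\Omega^1_{\log}=\mathbb G_m/2$ has no cohomology on $\mathbb A^1_k$, since $k[x]^\times/2$, $\mathrm{Pic}\,k[x]$ and $\mathrm{Br}\,k[x]$ all vanish. The pieces of positive level are coherent over $k[x^2]$. So $H^1(\mathcal M^2)=0$, which proves the first assertion.

It also follows that $H^2(K\langle x\rangle,\mathbb Z/2)$ has the subgroup $H^1(\mathcal M^1)=k[x]/\{p^2+p\}$, consisting of the classes $\{1-4p,\pi\}$. This subgroup is $\mathrm{Br}(K)[2]\oplus A(k)$. The quotient by it is filtered. Its graded pieces embed in $k[x]\,dx$ for odd $m$ and in $k[x]/k[x^2]$ for even $m$, where $0<m<2e$.

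Apply (3.2) to $K(\sqrt\pi)$, which has break $2e$. The classes $\{u,\pi\}$ form a submodule $A(k)\oplus J^f_{2e}$. At even levels its graded pieces map isomorphically onto $k[x]/k[x^2]$. At odd levels the Steinberg relation gives $\{1+\pi^mp,\pi\}=\{1+\pi^mp,-p\}$, which corresponds to $dp$. So there its graded pieces map isomorphically onto the exact forms. These formulas may be checked on a dense open set, since none of the graded sheaves has sections with finite support.

Now consider the classes
$$\{1+c\pi^mx^{2l},\,x\},\qquad m<2e\text{ odd},\quad l\ge1,\tag{3.3}$$
where $c$ runs over lifts of an $\mathbb F_2$-basis of $k$. They lie in $\mathrm{Br}_K$, because the first entry is a unit of $K\langle x\rangle$ and a square in $K[[x]]$. Their leading terms $cx^{2l-1}dx$ form a basis modulo exact forms. So they are a basis of a complement to the classes $\{u,\pi\}$. They are killed by $V_2$ and freely permuted by the $V_r$ with $r$ odd. Hence they span a copy of $Z$. ∎

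### Split algebras

**Lemma 3.3.** *The signed discriminant and the Clifford invariant give an exact sequence of $\mathcal V$-modules*
$$0\to\mathrm{Br}_K\to T_0(K)\to U_K/2\to0.$$

*Proof.* By Lemma 2.3, $T_0(K)$ embeds in the Witt ring of the field $K\otimes F$. Let $I$ be the fundamental ideal of that ring.

Suppose $w\in T_0(K)\cap I^r$ with $r\ge3$. Its invariant in $H^r(K\otimes F,\mathbb Z/2)$ has no residues at the maximal ideals of $K\langle x\rangle$. So it comes from $H^r(K\langle x\rangle,\mathbb Z/2)=0$. The Milnor conjecture [OVV] gives $w\in I^{r+1}$. Since $\bigcap_r I^r=0$ by Arason–Pfister, $w=0$. Thus the two invariants detect $T_0(K)$.

The forms $\langle1,-u\rangle$ realize all discriminants. The classes $\{u,\pi\}$ and (3.3) are Clifford invariants of Pfister forms that extend over $K\langle x\rangle$ and are hyperbolic at $x=0$. ∎

By Lemma 2.2, $p\mapsto q_p$ is a homomorphism $A(k)\cong T_0(\mathcal O)\to T_0(K)$. The discriminant of $q_p$ is $1-4p$, so this map splits off the summand $A(k)$ of $U_K/2$. The preimage of the free summand is generated by $\mathrm{Br}_K$ and the forms $v_i=\langle1,-u_i\rangle$. The Clifford invariant of $2v_i$ is $\{u_i,-1\}$. Therefore
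$$T_0(K)\cong A(k)\oplus P_K.\tag{3.4}$$
Also $T_2(K)=0$ by Lemma 2.3, since alternating forms over a field are hyperbolic. By Morita invariance, this proves (b) and (c) for split $B$, except for (1.1).

For $c\in\mathcal O^\times$, the form $\langle1,-c\rangle\otimes q_p$ has Arf invariant zero, so it vanishes in $T_0(\mathcal O)$. Hence
$$\{1-4p,c\}=0\qquad(c\in\mathcal O^\times).\tag{3.5}$$

Suppose that $K'=K(\sqrt{-1})$ has break 1. By (3.2) and Lemma 3.1, the classes $\{u,-1\}$ form a submodule isomorphic to $A_f$. It lies in the summand $A(k)$ of $\mathrm{Br}_K$, since $V_2$ is nilpotent on the other summands. It contains that summand by (3.2) and by (3.5) for $K'$, because $\pi$ is a unit times a square in $K'$.

By (3.5), the span of the $u_i$ maps onto $U_K/NU_{K'}$. Apply the Smith normal form over $\mathbb F_2[V_2]$ to the 1-parts. After a change of basis, $\{u_1,-1\}$ generates $A(k)$ and $\{u_i,-1\}=0$ for $i>1$. This proves (1.1).

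### Unitary algebras

Over a local field, an algebra with a unitary involution is split. So $T_n(B)$ is the reduced Witt group of hermitian forms over $K'\langle x\rangle$, where $K'=K(\sqrt a)$. The discriminant maps it onto $U_K/NU_{K'}$.

By Jacobson's theorem and Lemma 2.3, passing to the trace form embeds this group in $T_0(K)$. The trace form of $h$ has trivial discriminant and Clifford invariant $\{\mathrm{disc}\,h,a\}$. So Lemma 3.3 shows that the hermitian discriminant is injective. Lemma 3.1 now gives (a).

### Descent and non-split algebras

**Lemma 3.4.** *Let $B$ be a finite-dimensional semisimple $K$-algebra with $K$-linear involution, and let $K'/K$ be finite and unramified. Then $T_n(B)\to T_n(B\otimes_KK')$ is injective.*

*Proof.* For odd degree, a Scharlau transfer is a left inverse. So assume that $K'=K(\sqrt a)$ is quadratic, with automorphism $\sigma$.

Let $(M,h)$ be an anisotropic form over $B\otimes F$ that becomes hyperbolic over $K'$. A lagrangian meets $M$ trivially, so it is a graph $\{jm+\sqrt a\,m\}$. Stability under $\sqrt a$ gives $j^2=a$, and isotropy says that $j$ is skew-adjoint. Thus $h$ is the transfer of a form over $B'\otimes F$, where $B'=B\otimes_KK'$ carries the involution twisted by $\sigma$.

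By the natural splitting in Lemma 2.3, the kernel in question lies in the image of $T_n(B')$. This group vanishes by (a), because every involution-stable factor of $B'$ is unitary and unramified. ∎

Let $B$ be non-split and orthogonal or symplectic. It is split by the unramified quadratic extension $K'$, with residue field $k'$ and automorphism $\sigma$. So (b) follows from Lemma 3.4.

In case (c), write $B\otimes_K K'=\mathrm{End}(W)$, with involution adjoint to a form $\beta$. The automorphism $\sigma$ is conjugation by a semilinear map $j$. Since $B$ is not split, $j^2\in K^\times$ has odd valuation. We have $\beta(jv,jw)=c\,\sigma\beta(v,w)$ for some $c$ with $c\,\sigma(c)=(j^2)^2$, so $c$ has odd valuation too. Under Morita equivalence, $\sigma$ acts on $T_n(B\otimes_K K')\cong T_0(K')$ as $\sigma^*=\langle c\rangle\sigma$.

On both ends of the sequence in Lemma 3.3, $\sigma^*$ acts as $\sigma$. By the proofs of Lemmas 3.1 and 3.2, these ends have finite filtrations whose pieces come from those for $K$ by applying $k'\otimes_k-$. So they are cohomologically trivial, with invariants $\mathrm{Br}_K$ and $U_K/2$.

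Hence every $\sigma^*$-invariant element of $T_0(K')$ lies in the image of $1+\sigma^*$. This operator is transfer followed by extension of scalars. Together with Lemma 3.4, this identifies $T_n(B)$ with the invariants and gives an exact sequence
$$0\to\mathrm{Br}_K\to T_n(B)\to U_K/2\to0.$$

Twice any lift of $u_i$ has Clifford invariant $\{u_i,-1\}$. So the preimage of the free summand is again $P_K$. Consider the map
$$A(k')\to T_n(B),\qquad p\mapsto q_p+\langle c\rangle q_{\sigma p}.$$
Its discriminant is the trace $A(k')\to A(k)$, which is onto with kernel $A(k)$. On that kernel, its Clifford invariant is $\{1-4p,-c\}=\{1-4p,\pi\}$, by (3.5). Thus $T_n(B)=A(k')\oplus_{A(k)}P_K$. This completes the proof of Theorem B. ∎

## 4. Arf invariants for group rings

From now on, $k\supset\mathbb F_4$ is a finite field containing all roots of unity of odd order dividing $|G|$. Put $\Gamma=\mathrm{Gal}(k/\mathbb F_2)$. Let $K/\mathbb Q_2$ be unramified with residue field $k$ and ring of integers $\mathcal O$. Let $n$ be even.

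Let $\Lambda$ be an $\mathcal O$-order with $\mathcal O$-linear involution whose simple modules are absolutely simple. Let $M$ be a finite $\Lambda/2$-module with a nonsingular symmetric $k$-bilinear form satisfying $\beta(am,m')=\beta(m,\bar am')$. Tensoring a quadratic form with $(M,\beta)$ and taking the Arf invariant defines
$$\mathrm{Arf}_M:T_n(\Lambda)\to A(k).$$
A self-dual simple module $S$ carries such a form, unique up to a scalar, and every scalar is a square. By Lemmas 2.1 and 2.2, the maps $\mathrm{Arf}_S$ give an isomorphism $T_n(\Lambda)\cong\bigoplus_SA(k)$, where $S$ runs over the self-dual simple modules.

**Lemma 4.1.** *One has $\mathrm{Arf}_M=\sum_S[M:S]\,\mathrm{Arf}_S$, where $[M:S]$ is the composition multiplicity.*

*Proof.* Let $N\subset M$ be simple. Either $M=N\perp N^\perp$, or $N\subset N^\perp$. In the second case tensoring with $N$ produces a sublagrangian, so $\mathrm{Arf}_M=\mathrm{Arf}_{N^\perp/N}$. The discarded factors $N$ and $N^*$ contribute zero modulo 2. Induct on the length of $M$. ∎

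For a subgroup $H\le G$, associativity of the tensor product gives
$$\mathrm{Arf}_M\circ\mathrm{Ind}=\mathrm{Arf}_{\mathrm{Res}\,M},\qquad \mathrm{Arf}_M\circ\mathrm{Res}=\mathrm{Arf}_{\mathrm{Ind}\,M}.$$

For $g\in\mathcal R$, choose an element $t$ of 2-power order that inverts $g$, with $t=1$ if $g=1$. For $p\in x\mathcal O[x]$ define the quadratic form
$$\omega(p,g)=\begin{pmatrix}p\,gt&1\\0&t^{-1}\end{pmatrix}.\tag{4.1}$$
It is defined over the subgroup $\langle g,t\rangle$, in which $t^2$ is a central 2-element. Modulo the topologically nilpotent ideal $(2,t^2-1)$, its symmetrization is the standard hyperbolic form. So it is nonsingular, and it defines a class in $T_n(\mathcal OG)$.

For self-adjoint operators $a,b$ in characteristic 2, the form $\begin{pmatrix}a&1\\0&b\end{pmatrix}$ has Arf invariant $\mathrm{tr}(ab)$, as one sees by using dual bases. Apply this to the self-dual simple modules of $\langle g,t\rangle$ and use Lemma 4.1. The other composition factors occur in dual pairs, whose traces at $g$ cancel. We obtain
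$$\mathrm{Arf}_M\,\omega(p,g)=\mathrm{tr}(g|M)\,p.\tag{4.2}$$

Let $\mathcal S$ be the set of self-dual simple $kG$-modules.

**Lemma 4.2.** *Every element of $T_n(\mathcal OG)$ is uniquely of the form $\sum_{g\in\mathcal R}\omega(p_g,g)$, where $p_g\in k[x]$ involves only odd powers of $x$. Moreover*
$$T_n(\mathbb Z_2G)=T_n(\mathcal OG)^\Gamma\cong\mathrm{Hom}_\Gamma(\mathbb F_2[\mathcal S],A(k))\cong A[\mathcal R].$$

*Proof.* By Brauer's theorem, the trace functions of the simple modules are a basis of the $k$-valued class functions on elements of odd order. Duality of modules corresponds to inversion of classes. Taking invariants modulo norms for this involution shows that the matrix $(\mathrm{tr}(g|S))_{g\in\mathcal R,\,S\in\mathcal S}$ is invertible. The first assertion now follows from (4.2).

A simple factor of $\mathbb F_2G/\mathrm{rad}$ whose centre $k_1$ is fixed by the involution contributes $A(k_1)$. It corresponds to one $\Gamma$-orbit in $\mathcal S$. The other factors contribute nothing. So $T_n(\mathbb Z_2G)$ is the module of invariants, and it has the $\mathbb F_2$-basis $\omega(x^m,g)$, with $m$ odd. Finally $\mathrm{tr}(g^2|S)=\mathrm{tr}(g|S)^2$, so (4.2) gives $V_2\,\omega(x^m,g^2)=\omega(x^m,g)$. ∎

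## 5. Degrees 0 and 3

Take characters with values in $\overline{\mathbb Q}_2$, and let $d_{\chi S}$ be the decomposition numbers. Let $\mathcal X$ be the set of orbits of the inertia group on the characters of the split orthogonal factors. Define $\mathcal X'$ in the same way for the non-split orthogonal factors. A factor $B$ gives one $\Gamma$-orbit, of size $f_B$, indexed by the embeddings in $k$ of the residue field $k_B$ of $K_B$. The formula $[\chi]\mapsto\sum_{S\in\mathcal S}d_{\chi S}[S]$ defines $\Gamma$-maps
$$d:\mathbb F_2[\mathcal X]\to\mathbb F_2[\mathcal S],\qquad d':\mathbb F_2[\mathcal X']\to\mathbb F_2[\mathcal S].$$
By (3.4) there is a split surjection
$$\delta:T_0(\mathbb Q_2G)\to\bigoplus_{B\in\mathcal B}A(k_B)=\mathrm{Hom}_\Gamma(\mathbb F_2[\mathcal X],A(k)),$$
with kernel $\bigoplus_{B\in\mathcal B}P_{K_B}\oplus\bigoplus_{B\notin\mathcal B}T_0(B)$.

**Lemma 5.1.** *The map $\delta\lambda$ is precomposition with $d$.*

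*Proof.* Let $B=\mathrm{End}(W)\in\mathcal B$, with character $\chi$, and let $\pi$ be a uniformizer of $K_B$. Choose a $G$-stable lattice $M_0\subset W$ that is maximal subject to being contained in its dual $M_0^\#$. Then $\pi M_0^\#\subset M_0$. Over $K''=K\cdot K_B(\sqrt\pi)$, the lattice $M$ spanned by $M_0$ and $\sqrt\pi M_0^\#$ is $G$-stable and self-dual.

Let $\xi\in T_0(\mathbb Z_2G)$. By Lemmas 2.2 and 4.1, the class of $\xi\otimes M$ in $T_0(\mathcal O_{K''})$ is $q_p$, where
$$p=\sum_Sd_{\chi S}\mathrm{Arf}_S(\xi)\in A(k_B).$$
The map $U_{K_B}/2\to U_{K''}/2$ is injective, since a square root with constant term 1 is unique. So $\xi\otimes W$ has discriminant $1-4p$ already over $K_B$. ∎

**Lemma 5.2.** *The map $d$ has a $\Gamma$-equivariant section.*

*Proof.* Let $S\in\mathcal S$ have Brauer character $\varphi$, and let $f_S$ be the size of its $\Gamma$-orbit. Put $\tilde\varphi(g)=\varphi(g_{\rm odd})$, where $g_{\rm odd}$ is the odd-order part of $g$. We need two facts about this Brauer lift.

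First, $\tilde\varphi$ is the character of a virtual representation over $\mathbb Q_2(\varphi)$. Indeed, the decomposition map over that field is onto [Se2, Theorem 33]. Apply the Adams operation $\psi^{2^N}$ to a preimage of $S$, where $N$ is large and $2^N\equiv1$ modulo the odd part of $|G|$. The result is $\tilde\varphi$.

Second, characters of indicator $-1$ have even multiplicity in $\tilde\varphi$. Indeed, $\tilde\varphi=\psi^2(\psi^{2^{N-1}}\tilde\varphi)$. The additive operation $\psi^2$ sends real-valued virtual characters to virtual real representations. This is clear for $\chi+\bar\chi$. For self-dual irreducible $\chi$ it holds because $\mathrm{Sym}^2\chi$ and $\Lambda^2\chi$ are orthogonal.

Define $\Gamma$-maps $s:\mathbb F_2[\mathcal S]\to\mathbb F_2[\mathcal X]$ and $s':\mathbb F_2[\mathcal S]\to\mathbb F_2[\mathcal X']$ by $[S]\mapsto\sum_\chi\langle\tilde\varphi,\chi\rangle[\chi]$, summing over the characters of the relevant factors. For $S'\in\mathcal S$, the sum of $\langle\tilde\varphi,\chi\rangle d_{\chi S'}$ over all irreducible $\chi$ is 1 if $S'=S$, and 0 otherwise. Modulo 2, the non-real characters cancel in pairs and the symplectic ones drop out. Thus
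$$ds+d's'=1.$$

Suppose that a character of a non-split orthogonal factor $B$ has odd multiplicity in $\tilde\varphi$. By the first fact, $K_B(\varphi)$ splits $B$, so it has even degree over $K_B$. This means $v_2(f_S)>v_2(f_B)$.

The permutation module of a $\Gamma$-orbit of size $f$ is $\mathbb F_2[X]/(X^f-1)$. All its indecomposable summands have length $2^{v_2(f)}$. So no component of $s'$ between indecomposable summands is an isomorphism. Hence $d's'$ lies in the Jacobson radical of $\mathrm{End}_\Gamma\mathbb F_2[\mathcal S]$, and $ds$ is invertible. ∎

**Proof of Theorem A(0) and A(3).** By the two lemmas, $\delta\lambda$ is a split injection of $\mathcal V$-modules. So $\mathrm{UNil}_0(\mathbb ZG)=\ker\lambda=0$. Since $\delta$ is a split surjection,
$$\mathrm{UNil}_3(\mathbb ZG)=\mathrm{coker}\,\lambda\cong\ker\delta\oplus\mathrm{Hom}_\Gamma(\ker d,A(k)).$$
The last summand is $\mathcal V\otimes_{\mathbb Z[V_2]}M_G$, where $M_G=\mathrm{Hom}_\Gamma(\ker d,k)$. We have $M_G\oplus\mathrm{Hom}_\Gamma(\mathbb F_2[\mathcal S],k)\cong\bigoplus_{B\in\mathcal B}k_B$. Taking coefficients of $x$ in Lemma 4.2 gives $\mathrm{Hom}_\Gamma(\mathbb F_2[\mathcal S],k)\cong\mathbb F_2[\mathcal R]$. ∎

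## 6. Pairs of 2-groups

For a pair $(E,D)$ define
$$\Lambda_E=(\mathcal O\varepsilon\times\mathcal O\bar\varepsilon)\rtimes E.$$
Here $D$ fixes the idempotents $\varepsilon$ and $\bar\varepsilon=1-\varepsilon$, and $E\setminus D$ interchanges them. The involution interchanges them and inverts group elements.

As a ring, $\Lambda_E\cong M_2(\mathcal OD)$. It has a unique simple module $S$, of dimension 2, so $\mathrm{Arf}_S$ identifies $T_2(\Lambda_E)$ with $A(k)$. This identification is compatible with passing to quotient pairs. We study the map
$$\lambda_E:A(k)\to T_2(K\Lambda_E)$$
through its components $\lambda_B$ in the involution-stable simple factors $B$ of $K\Lambda_E$.

**Lemma 6.1.** *Let $t\in E\setminus D$. If $t^2=1$ in $B$, then $\lambda_B=0$. If $t^2=-1$ in $B$, then $\lambda_B(p)=q_p\otimes\theta$, where $q_p\in T_0(K)$ and $\theta$ is the skew-hermitian form $\theta(y,y')=\bar yty'$ on $\varepsilon B$. The adjoint involution of $\theta$ on $\varepsilon B\varepsilon$ is given by $\alpha(y)=t^{-1}y^{-1}t$ for $y\in D$.*

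*Proof.* Let $\Lambda'$ be the image of $\Lambda_E$ in $B$. By Lemma 2.2, $T_2(\Lambda_E)=T_2(\Lambda')$. If $t^2=\pm1$, the formula for $\theta$ defines a nonsingular $(\pm1)$-hermitian form on $\varepsilon\Lambda'$, with the stated adjoint involution. Regard $q_p$ as a $(\mp1)$-quadratic form. Then $q_p\otimes\theta$ has Arf invariant $p$, since $\dim\varepsilon S=1$. If $t^2=1$, it vanishes over $B$ because $T_2(K)=0$. ∎

**Proposition 6.2.**

1. *If $(E,D)$ has no obstructing quotient, then $\lambda_E=0$.*
2. *If it has no quotient $(C_4,C_2)$, then each nonzero $\lambda_B$ has the form $p\mapsto q_p\otimes\theta$, with $\theta$ a skew-hermitian form over $B$.*
3. *If it has an obstructing quotient, then $\lambda_E$ is injective.*

*Proof.* For (1) and (2), suppose that $\lambda_B\neq0$, and replace $E$ by its image in $B^\times$. By Lemma 6.1, $E\setminus D$ contains no involution. If $y\in D$ satisfies $y\varepsilon=\varepsilon$ in $B$, applying the involution gives $y\bar\varepsilon=\bar\varepsilon$, so $y=1$. Thus $D$ embeds in the simple quotient $\varepsilon B\varepsilon$ of $KD$, and so $D$ has cyclic centre.

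*Step 1: $D$ contains no four-group that is normal in $E$.*

Suppose $Y=\langle y,z\rangle$ is one, with $z$ central in $E$. Then $z=-1$ in $B$. Since $Y$ is not central in $D$, the group $E'=C_E(Y)$ has index 2 in $E$ and differs from $D$. So $(E',E'\cap D)$ is a pair.

The idempotent $\eta=\frac{1-z}2\cdot\frac{1+y}2$ is self-adjoint and central in $K\Lambda_{E'}$. Elements of $E\setminus E'$ conjugate it to $\frac{1-z}2-\eta$. Hence $\eta K\Lambda_E\eta=\eta K\Lambda_{E'}$, and multiplication of modules by $\eta$ is a Morita equivalence from $\frac{1-z}2K\Lambda_E$ to $\eta K\Lambda_{E'}$. On forms, this equivalence is restriction to $K\Lambda_{E'}$ followed by projection to that factor.

Therefore $\lambda_B$ factors through the restriction $T_2(\Lambda_E)\to T_2(\Lambda_{E'})$. The simple $\Lambda_{E'}$-module induces to a module with two composition factors $S$. So this restriction is zero by Lemma 4.1, a contradiction.

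*Step 2: $D$ has a cyclic subgroup $D_0$ of index at most 2 that is normal in $E$ and self-centralizing in $D$.*

Choose $D_0$ maximal among the abelian subgroups of $D$ that are normal in $E$. It is self-centralizing in $D$. By Step 1 it is cyclic, say of order $2^r$.

If $r\ge3$, no element of $D$ acts on $D_0$ as the power $1+2^{r-1}$. Such an element would generate with $D_0$ a modular group, normal in $E$, whose involutions generate a four-group. A subgroup of $(\mathbb Z/2^r)^\times$ avoiding $1+2^{r-1}$ has order at most 2. For $r\le2$ the bound is automatic.

*Step 3: the possible pairs.*

Any subgroup of $E$ that meets $D$ in $D_0$ has only one involution. So it is cyclic or generalized quaternion.

If $D=D_0$, it follows that either $E$ is cyclic and has the quotient $(C_4,C_2)$, or $E$ is generalized quaternion. If $E/D_0\cong C_4$, we again have the quotient $(C_4,C_2)$.

Otherwise $E/D_0$ is a four-group. The two intermediate subgroups other than $D$ act on $D_0$ trivially or by inversion. They act differently, because $D$ acts nontrivially. So one is a cyclic group $\langle b\rangle$ of order at least 8, and the other is a generalized quaternion group $\langle b^2,t\rangle$. If $z$ is the involution of $\langle b\rangle$, then
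$$E=\langle b,t\rangle,\quad t^2=z,\quad tbt^{-1}\in\{b^{-1},zb^{-1}\},\quad D=\langle b^2,bt\rangle.\tag{6.1}$$
So $E$ is generalized quaternion or semidihedral.

In every case there is an obstructing quotient, which proves (1). If there is no quotient $(C_4,C_2)$, some $t\in E\setminus D$ squares to the central involution, which is $-1$ in $B$. Then Lemma 6.1 proves (2).

*Step 4: proof of (3).*

We may assume that the pair is itself obstructing, and that $E=C_4$ if $E$ is cyclic. Let $z$ be the central involution, and choose $t\in E\setminus D$ with $t^2=z$. Since $K$ is unramified, $B=\frac{1-z}2K\Lambda_E$ is simple. We apply Lemma 6.1 to it.

If $D$ is cyclic, then $\varepsilon B\varepsilon$ is a field and $\alpha$ is the identity. Under Morita equivalence, $\theta$ becomes a symmetric form of rank one. So $\lambda_B(p)$ has discriminant $1-4p$, and $\lambda_B$ is injective by Lemma 3.1.

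If $D$ is not cyclic, the pair has the form (6.1). Put $a=b^2$ and $j=bt$. Then $\varepsilon B\varepsilon=K(a)\oplus K(a)j$ is a quaternion algebra over $K_1=K(a+a^{-1})$, with $j^2=\pm1$. It is split, because $\mathbb F_4\subset k$ implies that $K$ splits $\{-1,-1\}$. In both cases of (6.1),
$$\alpha(a)=a,\qquad\alpha(j)=-a^{-1}j.$$
So the skew elements form the $K_1$-line spanned by $(1+a^{-1})j$, and $\alpha$ is orthogonal. The square of this element is $\varpi=\pm(2+a+a^{-1})$, a uniformizer of $K_1$.

Hence $\theta$ becomes a scalar multiple of $\langle1,-\varpi\rangle$, and $\lambda_B(p)$ has Clifford invariant $\{1-4p,\varpi\}$. By Lemma 3.2, $\lambda_B$ is injective. ∎

## 7. Degrees 2 and 1

By Lemmas 3.4 and 4.2, we may compute the kernel of $\lambda$ after extending scalars. So consider $\lambda:T_2(\mathcal OG)\to T_2(KG)$. It kills $\omega(p,1)$, because $T_2(K)=0$.

Let $1\ne g\in\mathcal R$ have pair $(E,D)$, and put $H=\langle g\rangle\rtimes E$. The idempotents of $\mathcal O\langle g\rangle$ give a decomposition of rings with involution
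$$\mathcal OH\cong\mathcal OE\times\prod_{\{\rho,\rho^{-1}\}}\Lambda_E,\tag{7.1}$$
where $\rho$ runs over the nontrivial characters of $\langle g\rangle$. The simple module of the factor $\{\rho,\rho^{-1}\}$ is the reduction of $\mathrm{Ind}_{\langle g\rangle\times D}^H\rho$. By (4.2) for the trivial module, $\omega(p,g)-\omega(p,1)$ has zero component in the factor $\mathcal OE$.

Let $\mu$ be a linear character of $D$, and let $h\in G$ have odd order. Summing over all characters $\rho$ of $\langle g\rangle$, the formula for induced characters gives
$$\sum_\rho\rho(g)^{-1}\,\mathrm{Ind}_{\langle g\rangle\times D}^G(\rho\mu)(h)=\begin{cases}|C_G(g):D|&\text{if $h$ is conjugate to }g,\\0&\text{otherwise.}\end{cases}\tag{7.2}$$
The index $|C_G(g):D|$ is odd.

**Proof of Theorem A(2).** If $g\in\mathcal R'$, then $\lambda\,\omega(p,g)=0$ by (7.1) and Proposition 6.2(1).

Conversely, suppose that $\xi=\sum_h\omega(p_h,h)$ lies in $\ker\lambda$, with the $p_h$ as in Lemma 4.2. Let $g\in\mathcal R\setminus\mathcal R'$. By Proposition 6.2(3), $\mathrm{Res}_H\xi$ has zero component in every factor $\Lambda_E$ of (7.1). Let $M_\rho$ be the reduction of $\mathrm{Ind}_{\langle g\rangle\times D}^G\rho$. For $\rho\ne1$ we get
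$$0=\mathrm{Arf}_{M_\rho}(\xi)=\sum_h\mathrm{tr}(h|M_\rho)\,p_h.$$
This also holds for $\rho=1$, by Lemma 4.1, because $\mathrm{Ind}_{\langle g\rangle\times D}^H1$ has two trivial composition factors.

These are identities of polynomials, since only odd powers of $x$ occur. Multiply by $\rho(g)^{-1}$ and sum over $\rho$. Then (7.2) gives $p_g=0$.

So on $T_2(\mathbb Z_2G)=A[\mathcal R]$, the kernel of $\lambda$ is $A[\mathcal R']$. Proposition 2.4 now gives A(2) and the exact sequence in A(1). ∎

**Proof of the vanishing criterion in A(1).** The two conditions say that $\mathbb Q_2G$ has no symplectic factor and no ramified unitary factor. If they hold, then $T_2(\mathbb Q_2G)=0$ by Theorem B, so $\mathrm{UNil}_1(\mathbb ZG)=0$.

Conversely, suppose that $\mathrm{UNil}_1(\mathbb ZG)=0$, so that $\lambda$ is onto. Since $V_2$ is surjective on $A[\mathcal R]$, it is surjective on every $T_2(B)$. By Theorem B, $T_2(B)$ has the quotient $\mathcal V/(2,V_2)$ if $B$ is symplectic, or is unitary with break greater than 1. So no such factor exists. It remains to exclude unitary factors of break 1.

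We claim that no class $g\ne1$ in $\mathcal R$ has a pair with quotient $(C_4,C_2)$. Otherwise, let $\mu$ be the resulting character of $D$ of order 2. Each representation $\mathrm{Ind}_{\langle g\rangle\times D}^H(\rho\mu)$ has degree 2 and determinant 1, so it is symplectic. Its induction to $G$ is symplectic too.

As $G$ has no symplectic irreducible character, the induced character has the form $\chi+\bar\chi$. Its value at the real element $g$ is therefore twice an algebraic integer. This contradicts (7.2) and proves the claim.

By Lemma 4.2, (7.1) and Proposition 6.2(2), the image of $\lambda$ over $K$ is therefore generated by forms $q_p\otimes\theta$, with $\theta$ a skew-hermitian form over $KG$. In a unitary factor, such a form has discriminant a power of $1-4p$. If the break is 1, this is a norm by Lemma 3.1(2). So the form vanishes in that factor, where the discriminant is injective by §3.

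Unramified extension preserves the break. By Lemma 3.4, $\lambda$ has zero component in every unitary factor $B$ of $\mathbb Q_2G$ of break 1. But $T_2(B)\cong A_{f_B}\neq0$ and $\lambda$ is onto, so no such factor exists. This completes the proof of Theorem A. ∎
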